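\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title{Derived equivalences and the Hodge numbers of compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\paragraph{Abstract.}
We show that Hodge numbers and Betti numbers are not derived invariants of compact complex manifolds. They can change in dimension $3$, and the Betti numbers of simply connected manifolds can change in dimension $4$. In every dimension, we determine which linear combinations of Betti numbers are preserved by Fourier--Mukai equivalences, and which linear combinations of Hodge numbers are preserved once the Chern numbers are fixed. The examples are not K\"ahler.

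\section{Introduction}

In 1981, Mukai \cite{Mu81} discovered that an abelian variety and its dual have equivalent derived categories of coherent sheaves. It has since been a basic problem to understand how much of the cohomology of a variety such an equivalence remembers. Kontsevich's homological mirror symmetry \cite{Ko95} leads one to expect that derived equivalent smooth complex projective varieties have the same Hodge numbers, and Orlov \cite{Or05} conjectures that even their rational motives are isomorphic.

An equivalence acts on cohomology, but mixes the degrees. The numbers that it obviously preserves are the sums
$$b_{ev}=\sum_k b_{2k},\qquad b_{odd}=\sum_k b_{2k+1},\qquad hh_k=\sum_{p-q=k}h^{p,q}.$$
For projective varieties, more is known. Popa and Schnell \cite{PS11} prove that $h^{0,1}$ is a derived invariant, which settles the case of threefolds. For fourfolds, we refer to Abuaf \cite{Ab17}, \cite{Ab26a} and Antieau \cite{An26}. The Hodge numbers of hyperk\"ahler varieties are derived invariants by work of Taelman \cite{Ta23}, extended to holomorphic symplectic varieties in \cite{Ab26b}. In positive characteristic, on the other hand, Addington and Bragg \cite{AB23} have found derived equivalent threefolds with different Hodge numbers, by dualizing a fibration in abelian surfaces.

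\bigskip

Fourier--Mukai transforms make sense on any compact complex manifold, and they have been constructed for complex tori and torus fibrations, see \cite{BBP07}, \cite{DP08}. In this paper, we answer the question of the invariance of Hodge and Betti numbers in that setting. The answer is negative. We do not settle the conjecture for projective varieties: our examples are not K\"ahler, and Remark \ref{kahler} explains why they cannot be.

Let $D^b(X)$ denote the bounded derived category of $\OO_X$-modules with coherent cohomology. We call two compact complex manifolds $X$ and $Y$ of the same dimension \emph{Fourier--Mukai partners} if there are kernels $P\in D^b(X\times Y)$ and $P'\in D^b(Y\times X)$ whose two convolutions are isomorphic to $\OO_{\Delta_X}$ and $\OO_{\Delta_Y}$. Then $D^b(X)$ and $D^b(Y)$ are equivalent. No twisting by a gerbe is allowed. With such a twist, T-duality is well known to change Betti numbers, see \cite{BEM04}.

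\begin{thm}\label{iwa}
The Iwasawa threefold $X$ has a Fourier--Mukai partner $Y$ such that $h^{p,q}(Y)=h^{q,p}(X)$ for all $p$ and $q$. In particular,
$$h^{1,0}(X)=3,\quad h^{0,1}(X)=2,\qquad h^{1,0}(Y)=2,\quad h^{0,1}(Y)=3.$$
\end{thm}

Thus the theorem of Popa and Schnell does not extend to compact complex threefolds, even with trivial canonical bundle. This is the smallest dimension in which Hodge numbers can change.

Our main results show that the failure is systematic. We write $\chi^p=\sum_q(-1)^qh^{p,q}$. By the Riemann--Roch theorem, this is a combination of Chern numbers.

\begin{thm}\label{hodge}
Let $\ell$ be a rational linear combination of the Hodge numbers in dimension $n$. The following are equivalent.
\begin{enumerate}
\item We have $\ell(X)=\ell(Y)$ whenever $X$ and $Y$ are Fourier--Mukai partners of dimension $n$ with the same Chern numbers.
\item Modulo the relations $h^{p,q}=h^{n-p,n-q}$, the form $\ell$ is a combination of $h^{0,0}$, the $hh_k$ and the $\chi^p$.
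\end{enumerate}
In particular, if $n\geq 4$, the only Hodge numbers that agree for all Fourier--Mukai partners are $h^{0,0}$, $h^{n,0}$, $h^{0,n}$ and $h^{n,n}$.
\end{thm}

\begin{thm}\label{betti}
A rational linear combination of the Betti numbers agrees for all Fourier--Mukai partners of dimension $n$ if and only if, modulo the relations $b_k=b_{2n-k}$, it is a combination of $b_0$, $b_{ev}$ and $b_{odd}$.
\end{thm}

These results are proved using flat bundles of abelian varieties over a curve, whose monodromy is not semisimple. Three pairs of examples are enough. To pass from them to all dimensions, we use the multiplicative method of Kotschick and Schreieder \cite{KS13}, which was carried over to compact complex manifolds by Stelzig \cite{St22}.

The manifolds above have infinite fundamental groups. By cutting and regluing a fibre product of K3 surfaces, we get the following.

\begin{thm}\label{sc}
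There exist simply connected compact complex fourfolds $X$ and $Y$ that are Fourier--Mukai partners and satisfy $b_2(X)=62$ and $b_2(Y)=63$.
\end{thm}

Here again the dimension is the smallest possible.

\bigskip

Manifolds are connected. We write $H_X=\sum h^{p,q}(X)x^py^q$, where $h^{p,q}(X)=\dim H^q(X,\Omega^p_X)$, and $B_X=\sum b_k(X)t^k$.

\section{General remarks on Fourier--Mukai partners}

We first check that the usual invariants remain invariants outside the algebraic setting. We use the main theorem of Bismut, Shen and Wei \cite{BSW23}. It provides a Chern character on $D^b(X)$ with values in the Bott--Chern classes of type $(p,p)$, which is compatible with pullbacks and tensor products and satisfies the Grothendieck--Riemann--Roch formula for every holomorphic map of compact complex manifolds.

\begin{prop}\label{inv}
Fourier--Mukai partners have the same numbers $b_{ev}$, $b_{odd}$ and $hh_k$.
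\end{prop}

\begin{proof}
Bott--Chern cohomology maps to both de Rham and Dolbeault cohomology. In either theory, let a kernel $P$ act through the class $ch(P)\sqrt{td(X\times Y)}$. By Grothendieck--Riemann--Roch, convolution corresponds to composition and $\OO_\Delta$ acts as the identity, exactly as in \cite{Hu06}, Section 5.2. An invertible kernel therefore induces an isomorphism. Its class is a sum of classes of type $(p,p)$, so this isomorphism preserves the parity of the degree in de Rham cohomology and the difference $p-q$ in Dolbeault cohomology.
\end{proof}

\begin{rk}\label{low}
For a compact complex surface, we have $hh_0=2+h^{1,1}$, $hh_1=h^{1,0}+h^{0,1}$ and $hh_2=h^{2,0}$. Moreover $h^{0,1}-h^{1,0}$ is $0$ or $1$, see \cite{BHPV}, Chapter IV.2. All Hodge numbers of surfaces are thus invariant. For a simply connected threefold, we have $b_{ev}=2+2b_2$ and $b_{odd}=b_3$. This shows that the dimensions in Theorems \ref{iwa} and \ref{sc} are optimal.
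\end{rk}

The next lemma allows us to build analytic equivalences out of algebraic ones. If $X$ maps to a curve $B$ and $U\subset B$ is open, we write $X_U$ for the inverse image of $U$.

\begin{lem}\label{glue}
Let $X$ and $Y$ be compact complex manifolds of dimension $n$ mapping to a smooth projective curve $B$, and let $P$ be a coherent sheaf on $X\times Y$ supported on $X\times_BY$. Assume that every point of $B$ has an analytic neighborhood $U$ such that
$$(X_U,\,Y_U,\,P|_{X_U\times Y_U})\simeq (\mathcal X_U,\,\mathcal Y_U,\,\mathcal P|_{\mathcal X_U\times \mathcal Y_U})$$
over $U$, where $\mathcal X$ and $\mathcal Y$ are smooth projective varieties mapping to $B$, and $\mathcal P$ is the kernel of an equivalence and is supported on $\mathcal X\times_B\mathcal Y$. Then $X$ and $Y$ are Fourier--Mukai partners.
\end{lem}

\begin{proof}
Let $P'=R\mathcal{H}om(P,\OO_{X\times Y})\otimes p_X^*\omega_X[n]$, seen as a kernel on $Y\times X$. The convolution
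$$P'\circ P=Rp_{13*}(p_{12}^*P\otimes^L p_{23}^*P')$$
is the direct image of a complex supported on $X\times_BY\times_BX$. It is therefore supported on $X\times_BX$, and its restriction to $X_U\times X_U$ only depends on the data over $U$.

On the projective model, the formula defining $P'$ gives the kernel of the right adjoint, which is the inverse equivalence, see \cite{Hu06}, Proposition 5.9. By uniqueness of kernels, \cite{Hu06}, Theorem 5.14, both convolutions are then the structure sheaves of the diagonals. By GAGA, $P'\circ P$ is thus isomorphic to $\OO_{\Delta_X}$ on each $X_U\times X_U$. These open sets cover its support, so $P'\circ P\simeq\Delta_*L$ for a line bundle $L$ on $X$.

In the same way, $P\circ P'\simeq \Delta_*L'$ for a line bundle $L'$ on $Y$. It follows that $P$ has a left inverse and a right inverse for convolution, and so it is invertible.
\end{proof}

Finally, if $P$ is an invertible kernel and $M$ is a compact complex manifold, then $P\boxtimes\OO_{\Delta_M}$ is invertible, by flat base change and the projection formula. Hence $X\times M$ and $Y\times M$ are partners as soon as $X$ and $Y$ are. They have the same Chern numbers if $X$ and $Y$ do. By the K\"unneth formula,
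\begin{equation}\label{prod}
H_{X\times M}-H_{Y\times M}=(H_X-H_Y)H_M,\qquad B_{X\times M}-B_{Y\times M}=(B_X-B_Y)B_M.
\end{equation}

\section{A computation on flat bundles}

Let $B$ be a smooth projective curve of genus $\gamma$, with universal cover $\widetilde B$ and fundamental group $\pi$. Let $A$ be an abelian variety of dimension $g$, and let
$$\rho:\pi\ra \mathrm{Aut}(A)$$
be an action by group automorphisms. We do not require $\rho$ to preserve a polarization. An automorphism $a$ of $A$ acts on $\widehat A=\mathrm{Pic}^0(A)$ by $(a^{-1})^*$. We get two compact complex manifolds of dimension $g+1$ over $B$,
$$X_\rho=(\widetilde B\times A)/\pi,\qquad Y_\rho=(\widetilde B\times \widehat A)/\pi.$$

Let $V$ be the flat holomorphic vector bundle on $B$ attached to the representation $\mathrm{Lie}(A)$ of $\pi$, and let $\overline V$ be the flat holomorphic vector bundle attached to the conjugate representation.

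\begin{prop}\label{partners}
The manifolds $X_\rho$ and $Y_\rho$ are Fourier--Mukai partners, and all their Chern numbers vanish.
\end{prop}

\begin{proof}
Fix a trivialization of the Poincar\'e bundle on $A\times\widehat A$ at the origin. For every automorphism of $A$, the Poincar\'e bundle is isomorphic to its pullback by the induced automorphism of $A\times \widehat A$, and there is a unique isomorphism respecting the trivialization. The Poincar\'e bundle is therefore $\pi$-equivariant, and it gives a line bundle on $X_\rho\times_BY_\rho$. Over a disc, this is the kernel of Mukai's equivalence between $B\times A$ and $B\times\widehat A$. Lemma \ref{glue} applies.

Let $f:X_\rho\ra B$ be the projection. Since $\pi$ acts on $\widetilde B\times A$ by product maps, we have
\begin{equation}\label{cot}
\Omega^1_{X_\rho}\simeq f^*(K_B\oplus V^\vee).
\end{equation}
The Chern classes of $X_\rho$ thus come from a curve, and its Chern numbers vanish. The same argument applies to $Y_\rho$.
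\end{proof}

We now compare Hodge numbers. For $0\leq p,q\leq g$, set
$$W^{p,q}=\bigwedge^pV^\vee\otimes\bigwedge^q\overline V^\vee,\qquad a_{p,q}=h^0(B,W^{p,q}),\qquad d_{p,q}=a_{p,q}-a_{g-q,g-p}.$$
An automorphism of $A$ has real determinant $1$. Hence $W^{g,g}$ is trivial, and the dual of $W^{p,q}$ is $W^{g-p,g-q}$.

\begin{prop}\label{formula}
We have
$$H_{X_\rho}=(\gamma-1)(x+y)(1+x)^g(1+y)^g+(1+y)\sum_{p,q}(a_{p,q}+x\,a_{g-p,g-q})\,x^py^q$$
and
$$H_{X_\rho}-H_{Y_\rho}=(1+y)\sum_{p,q}(d_{p,q}-x\,d_{q,p})\,x^py^q.$$
\end{prop}

\begin{proof}
We have $R^qf_*\OO_{X_\rho}=\bigwedge^q\overline V^\vee$. The Leray spectral sequence of a coherent sheaf degenerates since $B$ is a curve. Using (\ref{cot}), we get
$$H_{X_\rho}=\sum_{p,q}x^py^q\big(h^0(W^{p,q})+y\,h^1(W^{p,q})+x\,h^0(K_B\otimes W^{p,q})+xy\,h^1(K_B\otimes W^{p,q})\big).$$
The bundle $W^{p,q}$ has degree zero and rank $r=\binom gp\binom gq$. By Riemann--Roch and Serre duality, the four dimensions above are
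$$a_{p,q},\qquad a_{p,q}+r(\gamma-1),\qquad a_{g-p,g-q}+r(\gamma-1),\qquad a_{g-p,g-q}.$$
This gives the first formula.

Since $\mathrm{Lie}(\widehat A)=H^1(A,\OO_A)$, passing from $X_\rho$ to $Y_\rho$ replaces $V$ by $\overline V^\vee$. It thus replaces $W^{p,q}$ by the dual of $W^{q,p}$, and $a_{p,q}$ by $a_{g-q,g-p}$. The second formula follows by subtraction.
\end{proof}

\begin{cor}\label{three}
Assume that $g=2$, and set $\alpha=h^0(V^\vee)-h^0(\overline V)$ and $\beta=h^0(\overline V^\vee)-h^0(V)$. Then
$$H_{X_\rho}-H_{Y_\rho}=(1-xy)(1+y)\big(\alpha(x-xy)+\beta(y-x^2)\big).$$
\end{cor}

\begin{proof}
We have $d_{1,0}=-d_{2,1}=\alpha$ and $d_{0,1}=-d_{1,2}=\beta$, and the other $d_{p,q}$ vanish.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{iwa}}]
Let $B=E=\C/\Z[i]$, let $A=E^2$, and for $\lambda\in\Z[i]$ let
$$\rho(\lambda)=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}.$$
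Then $X_\rho$ is the quotient of the complex Heisenberg group by its points over $\Z[i]$, that is, the Iwasawa threefold.

The sections $(1,0)$ and $(z,1)$ trivialize $V$. A section of $\overline V$ is a pair of entire functions $(s_1,s_2)$ such that $s_2$ is constant and $s_1(z+\lambda)=s_1(z)+\overline\lambda s_2$. The derivative of $s_1$ is then periodic, so $s_1$ is affine, which forces $s_2=0$. Thus $h^0(\overline V)=1$. Both $V$ and $\overline V$ have rank $2$ and trivial determinant, so they are self-dual.

We get $a_{p,q}=\binom 2p$, $\alpha=1$ and $\beta=-1$. Hence
$$H_{X_\rho}=(1+x)^3(1+y)(1+y+y^2)$$
and
\begin{equation}\label{ex1}
H_{X_\rho}-H_{Y_\rho}=(1-xy)(1+y)\,Q_1,\qquad Q_1=(1+x)(x-y).
\end{equation}
Expanding gives $H_{Y_\rho}=(1+y)^3(1+x)(1+x+x^2)$, as desired.
\end{proof}

We will need two more examples. In both, $B$ has genus $2$, $A=E^g$ for an elliptic curve $E$, and $\rho$ takes values in $GL_g(\Z)$, so that $\overline V=V$.

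\begin{lem}\label{second}
There is a representation $\rho$ with $g=2$ such that $b_1(X_\rho)=6$, $b_1(Y_\rho)=4$ and
$$H_{X_\rho}-H_{Y_\rho}=(1-xy)(1+y)\,Q_2,\qquad Q_2=(1-x)(x+y).$$
\end{lem}

\begin{proof}
Let $\epsilon:\pi\ra\{\pm1\}$ be a nontrivial character, and let $L$ be the corresponding line bundle of order $2$. The space $H^1(B,\R_\epsilon)$ has dimension $2$, so there is a cocycle $c:\pi\ra\Z_\epsilon$ with nonzero real class. Set
$$\rho=\begin{pmatrix}\epsilon&c\\0&1\end{pmatrix}.$$
We get an extension $0\ra L\ra V\ra\OO_B\ra0$, whose class is the image of $c$ in $H^1(B,L)$. On the double cover of $B$ defined by $\epsilon$, a nonzero real class of degree $1$ has a nonzero component of type $(0,1)$. The extension is therefore not split. As $h^0(L)=0$, we find $h^0(V)=0$ and $h^0(V^\vee)=1$. Thus $\alpha=\beta=1$, and Corollary \ref{three} gives the formula.

The fibration $X_\rho\ra B$ has a section, so $b_1(X_\rho)=4+\dim H^1(A,\Q)^\pi$, and similarly for $Y_\rho$. Let $N$ be $\Q^2$ with the action $\rho$. Then $H^1(A,\Q)=N^\vee\oplus N^\vee$ and $H^1(\widehat A,\Q)=N\oplus N$. The invariants of $N^\vee$ form a line, while $N$ has no nonzero invariants because $c$ is not a coboundary. This gives the Betti numbers.
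\end{proof}

\begin{lem}\label{third}
There is a representation $\rho$ with $g=3$ such that $H_{X_\rho}(-1,1)\neq H_{Y_\rho}(-1,1)$.
\end{lem}

\begin{proof}
Choose $c_1,c_2\in H^1(B,\Z)=\mathrm{Hom}(\pi,\Z)$ whose images $\eta_1,\eta_2$ form a basis of $H^1(B,\OO_B)$. Let $\rho$ fix the first two basis vectors $e_1,e_2$ of $\Z^3$ and send $e_3$ to $e_3+c_1e_1+c_2e_2$. We claim that
\begin{equation}\label{sym}
h^0(S^kV)=k+1,\qquad h^0(S^kV^\vee)=1.
\end{equation}

Filter $S^kV$ by the degree $j$ in $e_3$. The graded pieces are trivial bundles. Up to sign, the connecting map $H^0(gr_j)\ra H^1(gr_{j-1})$ is
$$e_3^jF(e_1,e_2)\mapsto j\sum_i\eta_i\otimes e_i\,e_3^{j-1}F.$$
It is injective for $j>0$. Hence all the sections of $S^kV$ lie in $gr_0$, which has rank $k+1$.

Similarly, filter $S^kV^\vee$ by the degree $j$ in $e_1^*,e_2^*$. Up to sign, the connecting map is
$$(e_3^*)^{k-j}F(e_1^*,e_2^*)\mapsto\sum_i\eta_i\otimes(e_3^*)^{k-j+1}\partial_iF.$$
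It is injective for $j>0$ because $\eta_1$ and $\eta_2$ are independent. This time $gr_0$ has rank $1$, which proves (\ref{sym}).

Set $s=\sum(-1)^qa_{p,q}$. Since $a_{p,q}=a_{q,p}$ and $g=3$, both $\sum(-1)^pd_{p,q}$ and $\sum(-1)^pd_{q,p}$ are equal to $2s$. Proposition \ref{formula} then gives
$$H_{X_\rho}(-1,1)-H_{Y_\rho}(-1,1)=8s.$$
The terms of $s$ with $p+q$ odd cancel in pairs, so
$$s=a_{0,0}+2a_{0,2}+a_{2,2}-a_{1,1}-2a_{1,3}-a_{3,3}.$$
As $\det V$ is trivial, we have $\bigwedge^2V^\vee\simeq V$. By (\ref{sym}), we get $a_{0,0}=a_{3,3}=1$, $a_{0,2}=2$, $a_{1,3}=1$, and
$$a_{2,2}=h^0(S^2V)+h^0(V^\vee)=4,\qquad a_{1,1}=h^0(S^2V^\vee)+h^0(V)=3.$$
Thus $s=3$.
\end{proof}

\section{Linear invariants}

We now show that the three examples of the preceding section, multiplied by other manifolds, account for all the differences that are not excluded by Proposition \ref{inv} and the Riemann--Roch theorem.

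\subsection{Hodge numbers}

Let $R_n$ be the space of rational polynomials $F(x,y)$ of degree at most $n$ in each variable such that
$$x^ny^nF(x^{-1},y^{-1})=F(x,y).$$
By Serre duality, it contains the Hodge polynomials of $n$-folds. Let $R=\bigoplus_n R_n$ be the resulting graded ring. We use the notation
$$u=1+x,\qquad u'=1-x,\qquad v=1+y,\qquad v'=1-y.$$
The following lemma is the rational form of a result in \cite{St22}. We include its short proof.

\begin{lem}\label{ring}
The ring $R$ is generated by $uv$ and $u'v'$ in degree $1$, and by $u^2v'^2$ and $u'^2v^2$ in degree $2$. The space $R_n$ is spanned by Hodge polynomials of compact complex $n$-folds.
\end{lem}

\begin{proof}
The monomials $u^{n-i}u'^iv^{n-j}v'^j$ with $i+j$ even form a basis of $R_n$. Such a monomial is the product of $(uv)^{n-\max(i,j)}(u'v')^{\min(i,j)}$ with an even power of $u'v$ or of $uv'$. This proves the first statement.

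The Hodge polynomials of $\PP^1$ and of an elliptic curve span $R_1$. The subspace $R_1\cdot R_1$ has codimension $2$ in $R_2$, and its elements vanish at $(1,-1)$ and at $(-1,1)$. At these two points, the polynomial $1+xy+x^2y^2$ of $\PP^2$ takes the values $1$ and $1$. The polynomial $1+y+x^2y+x^2y^2$ of a primary Hopf surface takes the values $0$ and $4$. Hence $R_2$ is spanned by Hodge polynomials, and we conclude by taking products.
\end{proof}

For $n\geq2$, let $J_n$ be the space of polynomials $Q$ of degree at most $n-1$ in $x$ and at most $n-2$ in $y$ such that
$$x^{n-1}y^{n-2}Q(x^{-1},y^{-1})=-Q(x,y),\qquad Q(0,0)=0.$$
Then $J=\bigoplus_nJ_n$ is a graded $R$-module. No monomial is fixed by the symmetry above, so
$$\dim J_n=\frac{n(n-1)}2-1.$$

The numbers $hh_k$ and $\chi^p$ attached to $F\in R_n$ are the coefficients of $F(x,x^{-1})$ and of $F(x,-1)$ respectively. Therefore the common kernel of $h^{0,0}$, the $hh_k$ and the $\chi^p$ on $R_n$ is
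\begin{equation}\label{ker}
(1-xy)(1+y)J_n.
\end{equation}

\begin{lem}\label{gen}
The $R$-module $J$ is generated by $Q_1$, $Q_2$ and any $Q_3\in J_4$ such that $Q_3(-1,1)\neq0$.
\end{lem}

\begin{proof}
We first show that $J$ is generated by $J_3$ and $J_4$. Note that $J_2=0$, and let $n\geq 3$. An element $Q$ of $J_n$ is a combination of the monomials $u^{n-1-i}u'^iv^{n-2-j}v'^j$ with $i+j$ odd. Such a monomial lies in $u'R_{n-2}$ if $i>0$, and in $u^2v'R_{n-3}$ if $i=0$. Since
$$u^2v'=u'\cdot uv+2Q_1,$$
we can write $Q=u'F+Q_1G$ with $F\in R_{n-2}$ and $G\in R_{n-3}$. Evaluating at the origin gives $F(0,0)=0$.

By Lemma \ref{ring}, $F$ is congruent to a multiple of $(uv)^{n-2}$ modulo the ideal generated by
$$uv-u'v',\qquad u^2v'^2-(uv)^2,\qquad u'^2v^2-(uv)^2.$$
These three elements vanish at the origin, so the multiple is zero and $F$ lies in that ideal. Their products with $u'$ belong to $J_3$ or $J_4$, which proves our claim.

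The space $J_3$ has dimension $2$, so $Q_1$ and $Q_2$ form a basis of it. They are coprime polynomials of degree $2$ in $x$, and hence satisfy no nontrivial relation with coefficients in $R_1$. It follows that $R_1J_3$ has dimension $4$, while $J_4$ has dimension $5$. All the elements of $R_1$ vanish at $(-1,1)$, so $Q_3$ does not lie in $R_1J_3$. This concludes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{hodge}}]
The second condition implies the first by Proposition \ref{inv} and the Riemann--Roch theorem. The converse is clear for $n\leq 1$, so we assume $n\geq2$.

Let $D_n\subset J_n$ be the span of the polynomials
$$\frac{H_X-H_Y}{(1-xy)(1+y)},$$
where $X$ and $Y$ are partners of dimension $n$ with the same Chern numbers. By (\ref{prod}) and Lemma \ref{ring}, $D=\bigoplus_nD_n$ is an $R$-submodule of $J$. By Proposition \ref{partners}, equation (\ref{ex1}) and Lemmas \ref{second} and \ref{third}, it contains $Q_1$, $Q_2$ and an element of $J_4$ that does not vanish at $(-1,1)$. Lemma \ref{gen} shows that $D=J$.

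A form $\ell$ satisfying the first condition therefore vanishes on the space (\ref{ker}). It is thus a combination of $h^{0,0}$, the $hh_k$ and the $\chi^p$ on $R_n$.

\smallskip

Let us prove the last statement. The four numbers listed are invariant, since $h^{n,0}=hh_n$. Let $n\geq4$, and let $(p,q)$ be any other pair. By Serre duality, we may assume $q\leq n/2$. Since $D=J$, it is enough to find $Q\in J_n$ such that the coefficient of $x^py^q$ in $(1-xy)(1+y)Q$ is nonzero. In terms of the coefficients of $Q$, this coefficient is
$$Q_{p,q}+Q_{p,q-1}-Q_{p-1,q-1}-Q_{p-1,q-2}.$$
We take $Q=x^ay^b-x^{n-1-a}y^{n-2-b}$.

If $p=0$ or $q=0$, we choose $(a,b)=(p,q)$. If $(p,q)=(1,1)$, we choose $(a,b)=(1,0)$. In these cases the coefficient is $1$.

Otherwise, we choose $(a,b)=(p-1,q-1)$. The first monomial of $Q$ contributes $-1$. The second one is distinct from the first and has degree $n-1-q>q-2$ in $y$, so it contributes $0$ or $-1$. The coefficient is again nonzero.
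\end{proof}

\subsection{Betti numbers}

\begin{proof}[\textbf{Proof of Theorem \ref{betti}}]
One implication is Proposition \ref{inv}. For the other, set $s=t+t^{-1}$. The polynomials satisfying Poincar\'e duality in complex dimension $n$ form the space
$$T_n=\{t^nF(s),\ \deg F\leq n\}.$$
It is spanned by the Poincar\'e polynomials $t^ns^a(s+2)^{n-a}$ of products of projective lines and elliptic curves.

The forms $b_0$, $b_{ev}$ and $b_{odd}$ vanish on $t^nF(s)$ exactly when $\deg F<n$ and $F(\pm2)=0$. Their common kernel is thus zero if $n\leq 2$, and it is
$$t(1-t^2)^2\,T_{n-3}$$
if $n\geq 3$.

For the threefolds of Lemma \ref{second}, the difference $B_{X_\rho}-B_{Y_\rho}$ lies in this kernel by Proposition \ref{inv}, and its coefficient in degree $1$ is $2$. It is therefore equal to $2t(1-t^2)^2$. By (\ref{prod}), the differences $B_X-B_Y$ for partners of dimension $n$ span the whole kernel, and the result follows.
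\end{proof}

\section{The simply connected case}

To get rid of the fundamental group, we allow singular fibres. We start from a projective fourfold and only change the way its two halves are glued.

\subsection{Regluing a fibre product of K3 surfaces}

Cover $\PP^1$ by the discs $U_0=\{|t|<2\}$ and $U_\infty=\{|t|>1/2\}\cup\{\infty\}$, and let $C=U_0\cap U_\infty$. Choose three polynomials $f_1,f_2,f_3$ of degree $12$ with $36$ distinct roots in total, such that each $f_i$ has six roots with $|t|<1/2$ and six roots with $|t|>2$. The Weierstrass equation
$$y^2=x^3+f_i(t)$$
defines a smooth elliptic K3 surface $S_i\ra\PP^1$, with zero section $\sigma_i$ and twelve cuspidal fibres.

Let $E$ be the elliptic curve $y^2=x^3+1$. On an open set where $f_i$ does not vanish, a sixth root of $f_i$ identifies $S_i$ with the constant family with fibre $E$. The monodromy around a root of $f_i$ is an automorphism of $E$ of order $6$.

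The fibre product
$$Z=S_1\times_{\PP^1}S_2\times_{\PP^1}S_3$$
is locally isomorphic over $\PP^1$ to one of the $S_i\times E^2$, so it is smooth. Each $f_i$ has winding number $6$ on the annulus $C$, and hence has a holomorphic sixth root there. We use these roots to identify $Z_C$ with $C\times A$, where $A=E^3$.

For $m\in GL_3(\Z)$, let $Z_m$ be obtained by gluing the point $(t,a)$ of $Z_{U_0}$ to the point $(t,ma)$ of $Z_{U_\infty}$, for all $t\in C$ and $a\in A$. This is a compact complex fourfold, and the projection $f:Z_m\ra\PP^1$ has a zero section. Let $m^\vee$ be the inverse transpose of $m$.

\begin{prop}\label{reglue}
The manifolds $Z_m$ and $Z_{m^\vee}$ are Fourier--Mukai partners.
\end{prop}

\begin{proof}
Let $I_\Delta$ be the ideal of the diagonal in $S_i\times_{\PP^1}S_i$. Since the fibres of $S_i$ are integral, the sheaf
$$\mathcal P_i=I_\Delta\otimes p_1^*\OO(\sigma_i)\otimes p_2^*\OO(\sigma_i)$$
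is the kernel of an autoequivalence of $D^b(S_i)$, see \cite{Br98}, \cite{BK06}. In the trivializations above, it is the pullback of the Poincar\'e bundle
$$\mathcal P_E=\OO_{E\times E}(-\Delta+\{0\}\times E+E\times\{0\}).$$

Let $\mathcal P$ be the tensor product of the pullbacks of the three sheaves $\mathcal P_i$ to $Z\times_{\PP^1}Z$. Over $C$, it is the pullback of the line bundle $\mathcal P_A=\mathcal P_E\boxtimes\mathcal P_E\boxtimes\mathcal P_E$ on $A\times A$. By the theorem of the cube, $\mathcal P_E$ is additive in each variable, so
$$(m\times m^\vee)^*\mathcal P_A\simeq\mathcal P_A.$$
We can thus glue the restrictions of $\mathcal P$ over $U_0$ and $U_\infty$ to a coherent sheaf on $Z_m\times_{\PP^1}Z_{m^\vee}$. There is no cocycle condition, as there are only two open sets.

Locally over $\PP^1$, this sheaf is the kernel $\mathcal P_i\boxtimes\mathcal P_E\boxtimes\mathcal P_E$ of an autoequivalence of the projective variety $S_i\times E^2$. We conclude by Lemma \ref{glue}.
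\end{proof}

\subsection{The topology of the reglued fourfolds}

Let $z_1,z_2,z_3$ be the coordinates on $\mathrm{Lie}(A)=\C^3$. Let $r(m)$ be the dimension of the space of $(c_1,c_2,c_3)\in\R^3$ such that the hermitian form $\sum c_i|(mz)_i|^2$ is diagonal in these coordinates.

\begin{prop}\label{top}
The manifold $Z_m$ is simply connected, and $b_2(Z_m)=61+r(m)$.
\end{prop}

\begin{proof}
Let $j:U\ra\PP^1$ be the inclusion of the complement of the $36$ critical values. The fundamental group of $Z_m$ is a quotient of that of $f^{-1}(U)$. It is thus generated by loops in the zero section and by loops in the three factors of a smooth fibre. The former are trivial, since the zero section is a sphere. Over a small disc around a root of $f_i$, the surface $S_i$ embeds in $Z_m$ and retracts onto a cuspidal cubic, which is homeomorphic to a sphere. The loops in the $i$-th factor are therefore trivial as well.

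The rational cohomology of a cuspidal fibre of $S_i$ identifies with $H^0(E,\Q)\oplus H^2(E,\Q)$, which is the part of $H^*(E,\Q)$ fixed by the local monodromy. By the K\"unneth formula, the sheaves $\mathcal R^k=R^kf_*\Q$ thus satisfy $\mathcal R^k=j_*j^*\mathcal R^k$.

We use the trivialization coming from $Z_{U_0}$. Loops in $U_0$ act on $A$ through the full diagonal group $\mu_6^3$, and loops in $U_\infty$ act through $m^{-1}\mu_6^3m$. Let $\Gamma$ be the group generated by these two subgroups.

The group $\mu_6^3$ has neither invariants nor coinvariants on $H^1(A,\Q)$. Hence $H^0(\PP^1,\mathcal R^1)$ and $H^2(\PP^1,\mathcal R^1)$ vanish. The sheaf $\mathcal R^1$ has rank $6$ on $U$, and its stalks at the critical values have dimension $4$. We get
$$h^1(\PP^1,\mathcal R^1)=-\chi(\PP^1,\mathcal R^1)=-\big(6\,(2-36)+4\cdot36\big)=60.$$
The same two vanishings show that the Leray spectral sequence has no nonzero differential into or out of total degree $2$. Thus
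$$b_2(Z_m)=1+60+\dim H^2(A,\R)^\Gamma.$$

The classes in $H^2(A,\R)$ fixed by $\mu_6^3$ are of type $(1,1)$, and they correspond to the diagonal hermitian forms. Those fixed by $m^{-1}\mu_6^3m$ correspond to the forms $\sum c_i|(mz)_i|^2$. The intersection of these two spaces has dimension $r(m)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sc}}]
Take
$$mz=(z_1+z_3,\ z_2+z_3,\ z_3),\qquad\text{so that}\qquad m^\vee z=(z_1,\ z_2,\ z_3-z_1-z_2).$$
The form $\sum c_i|(mz)_i|^2$ is diagonal if and only if $c_1=c_2=0$. The form $\sum c_i|(m^\vee z)_i|^2$ is diagonal if and only if $c_3=0$. Hence $r(m)=1$ and $r(m^\vee)=2$. By Propositions \ref{reglue} and \ref{top}, the manifolds $X=Z_m$ and $Y=Z_{m^\vee}$ have the required properties.
\end{proof}

\begin{rk}\label{kahler}
If $X_\rho$ is K\"ahler, a K\"ahler class restricts on a fibre to a positive definite hermitian form that is invariant under monodromy. This gives $V\simeq\overline V^\vee$, and then $H_{X_\rho}=H_{Y_\rho}$ by Proposition \ref{formula}. The same holds if $Y_\rho$ is K\"ahler. In Theorem \ref{sc}, all the invariant hermitian forms are degenerate, so neither fourfold is K\"ahler. Our constructions therefore give no counterexample to the conjecture for projective varieties. They do show that a proof of it has to use some global hypothesis such as the existence of a polarization, since locally over the base curve our fibrations and their kernels are those of projective varieties.
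\end{rk}

\begin{rk}
We do not know whether the numbers $\chi^p$ are themselves preserved by Fourier--Mukai equivalences. This is the only reason for the condition on Chern numbers in Theorem \ref{hodge}.
\end{rk}

\begin{thebibliography}{99}

\bibitem{Ab17} R. Abuaf, \emph{Homological units}, Int. Math. Res. Not. (2017).

\bibitem{Ab26a} R. Abuaf, \emph{Hirzebruch signature theorem on Hochschild homology, with applications to derived invariance of Hodge numbers}, arXiv:2609.08917.

\bibitem{Ab26b} R. Abuaf, \emph{Derived invariance of holomorphic two-forms and homological motives of stably holomorphically symplectic varieties}, arXiv:2611.11708.

\bibitem{AB23} N. Addington and D. Bragg, \emph{Hodge numbers are not derived invariants in positive characteristic}, with an appendix by A. Petrov, Math. Ann. 387 (2023).

\bibitem{An26} B. Antieau, \emph{Hodge numbers are derived invariants for complex fourfolds}, online note, 31 July 2026.

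\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{BBP07} O. Ben-Bassat, J. Block and T. Pantev, \emph{Non-commutative tori and Fourier--Mukai duality}, Compos. Math. 143 (2007).

\bibitem{BSW23} J.-M. Bismut, S. Shen and Z. Wei, \emph{Coherent sheaves, superconnections, and Riemann--Roch--Grothendieck}, Progress in Mathematics 347, Birkh\"auser, 2023.

\bibitem{BEM04} P. Bouwknegt, J. Evslin and V. Mathai, \emph{T-duality: topology change from $H$-flux}, Comm. Math. Phys. 249 (2004).

\bibitem{Br98} T. Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. 498 (1998).

\bibitem{BK06} I. Burban and B. Kreu{\ss}ler, \emph{On a relative Fourier--Mukai transform on genus one fibrations}, Manuscripta Math. 120 (2006).

\bibitem{DP08} R. Donagi and T. Pantev, \emph{Torus fibrations, gerbes, and duality}, Mem. Amer. Math. Soc. 193 (2008).

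\bibitem{Hu06} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem{Ko95} M. Kontsevich, \emph{Homological algebra of mirror symmetry}, Proceedings of the ICM (Z\"urich, 1994), Birkh\"auser, 1995.

\bibitem{KS13} D. Kotschick and S. Schreieder, \emph{The Hodge ring of K\"ahler manifolds}, Compos. Math. 149 (2013).

\bibitem{Mu81} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem{Or05} D. Orlov, \emph{Derived categories of coherent sheaves and motives}, Russian Math. Surveys 60 (2005).

\bibitem{PS11} M. Popa and C. Schnell, \emph{Derived invariance of the number of holomorphic 1-forms and vector fields}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

\bibitem{St22} J. Stelzig, \emph{On linear combinations of cohomological invariants of compact complex manifolds}, Adv. Math. 407 (2022).

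\bibitem{Ta23} L. Taelman, \emph{Derived equivalences of hyperk\"ahler varieties}, Geom. Topol. 27 (2023).

\end{thebibliography}

\end{document}
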